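\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Prb}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\bj}{\mathbf j}
\newcommand{\Ccom}{C_{\mathrm{com}}}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\setlist{nosep}
\allowdisplaybreaks

\title{The Noninteractive Commitment Capacity of Every Quantum Channel
at Every Entanglement Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

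\begin{document}
\maketitle

\begin{abstract}
We determine the noninteractive string commitment capacity of every
finite-dimensional quantum channel, for every rate $E\geq0$ of preshared
entanglement. For quantum inputs, this tradeoff was previously known for
flagged Heisenberg--Weyl channels with full Fourier support. Up to
preprocessing by the sender, any channel is equivalent to a nonredundant one
whose input consists of a classical label $J$ and a quantum system $A$. If
$B$ is the output, $W$ the environment, and $A'$ a purification of $A$, then
the capacity is the maximum over input states of
$H(J|B)+\min\{H(A|J)+E,\,I(A';W|J)\}$. For injective channels, which include
the amplitude damping channel, the label is absent, and the capacity with
unlimited entanglement equals the entanglement-assisted classical capacity
of the complementary channel. We also obtain a closed form for all flagged
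Heisenberg--Weyl channels, with no Fourier condition, and the unassisted
capacity of every channel with a qubit input.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A commitment protocol \cite{blum} lets a sender, Alice, fix a string now and
disclose it to a receiver, Bob, later. An honest disclosure should be accepted
(correctness), Bob should remain ignorant until it takes place (hiding), and
Alice should be unable to change the string in the meantime (binding).
Noiseless communication, even quantum, cannot provide these guarantees against
unbounded parties \cite{mayers,lo}, but a noisy channel can \cite{crepeau}.

Winter, Nascimento, and Imai \cite{wni} showed that the best commitment rate
over a nonredundant discrete memoryless channel is its maximal equivocation.
They outlined an extension to classical--quantum (cq) channels, which Hayashi
and Warsi \cite{hw} proved for noninteractive and for invertible protocols.
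Recent work treats further classical noise models \cite{wu,colomer}. The
question of which fully quantum channels allow commitment, and at what rate,
was posed in \cite[Sec.~6]{wni}; see also \cite{dksw}. Chou \cite{chou}
formulated a model with quantum inputs and preshared entanglement of rate $E$.
He considered channels that apply a random Heisenberg--Weyl operator, indexed
by $Z$, to a $d$-dimensional input and give Bob a correlated flag $F$. When
the distribution of $(F,Z)$ has full Fourier support, he found the
noninteractive capacity $\min\{H(Z|F),\log d+E\}$.

In this paper, we keep the model of \cite{chou} and remove all assumptions on
the channel. We first discard the noise that Alice could generate herself.
What remains is a channel that reads a classical label $J$ and acts on a
quantum system $A$ in a way that depends on $J$. Our main result is that the
capacity equals
\begin{equation*}
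\max_\rho\Big\{H(J|B)+\min\{H(A|J)+E,\ I(A';W|J)\}\Big\}.
\end{equation*}
This is a concave maximization over a single channel input. The label
contributes its equivocation. The quantum part contributes the information
that leaks to the environment, up to a limit set by the input entropy and the
entanglement.

For achievability, Alice encodes classical symbols in a random orthonormal
family of partially entangled states. The obstacle is that Bob may be unable
to check these states, since a general channel can map many inputs to the same
output. We therefore perturb the states so that they have full Schmidt rank.
Nonredundancy then forces each of them to be the only input consistent with its
output, while the extra entanglement has arbitrarily small rate. Bob
measures a small secret sample of the outputs. We show that an accepted opening
must nearly agree with the result of measuring the other outputs together with
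their environments.

For the converse, we apply the binding condition to a sender who measures the
label before transmitting. The resulting bounds are sums of conditional
entropies, and hence reduce to one channel use with a common input state.

\emph{Comparison with the most closely related work.}
The noninteractive capacity formulas of \cite{wni,hw} correspond to a trivial
system $A$, and that of \cite{chou} to a trivial label and a maximally mixed
input. From \cite{chou} we take the idea of encoding classical symbols in
orthogonal, partially entangled states, and the outline of the converse. The
binding proof of \cite{chou} uses the fact that the noise permutes a
stabilizer basis, so that Bob's measurement turns any quantum attack into a
classical one. General channels have no such basis, and our perturbation and
sampling arguments replace this step. The sampling follows the approach of
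Bouman and Fehr \cite{bf}, adapted to tests that see the input only through
a noisy channel. Our notion of nonredundancy is the Schr\"odinger-picture form
of the rigidity of Hamana's injective envelope \cite{hamana}.

Sections \ref{sec:notation} and \ref{sec:problem} fix the notation and the
model. Section \ref{sec:main} states the capacity theorem and evaluates it for
several families. Sections \ref{sec:achievability} and \ref{sec:converse}
prove the theorem. Section \ref{sec:interactive} draws a consequence for
interactive protocols, and Section \ref{sec:conclusion} lists what is left
unresolved.

\section{Notation}
\label{sec:notation}

Channel inputs and outputs are finite-dimensional, logarithms are in base two,
and $h_2$ is the binary entropy. A channel is a completely positive
trace-preserving map, and $\cN^\dagger$ is the adjoint of $\cN$. A channel is
injective if it is injective as a linear map on operators. For a unit vector
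$|\Phi\rangle$, we write $\Phi\triangleq\proj{\Phi}$. The operator order is
$\preceq$ and the Hamming distance is $d_{\mathrm H}$. Standard facts on
entropy, types, and typical subspaces can be found in \cite{wilde}.

\section{Problem Statement}
\label{sec:problem}

\subsection{Channel model}

Two channels $\cN$ and $\cN'$ with the same output system are
\emph{equivalent} if $\cN=\cN'\circ\Gamma$ and $\cN'=\cN\circ\Lambda$ for some
channels $\Gamma$ and $\Lambda$.

\begin{definition}
\label{def:nonredundant}
A \emph{labeled channel} is a channel $\cN:A\to B$ together with a
decomposition $\cH_A=\bigoplus_{j\in\mathcal J}\cH_j$ such that
$\cN\circ\Delta=\cN$. Here, $\Delta(\rho)\triangleq\sum_jP_j\rho P_j$ and
$P_j$ projects onto $\cH_j$. It is \emph{nonredundant} if, for every channel
$\Theta:A\to A$,
\begin{equation*}
\cN\circ\Theta=\cN
\quad\Longrightarrow\quad
\Delta\circ\Theta\circ\Delta=\Delta.
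\end{equation*}
\end{definition}

An injective channel is nonredundant with a single label. If every $\cH_j$ is
one-dimensional, then Definition~\ref{def:nonredundant} says that no output
state is a mixture of the others, which is the condition of \cite{wni,hw}.

\begin{lemma}[Adapted from \cite{hamana}]
\label{lem:existence}
Every channel is equivalent to a nonredundant labeled channel.
\end{lemma}
\begin{proof}
See Appendix \ref{app:existence}.
\end{proof}

For a labeled channel, let $\cN_j$ be the restriction of $\cN$ to operators on
$\cH_j$, and let $V_j:\cH_j\to\cH_B\otimes\cH_W$ be an isometric extension of
$\cN_j$. Then,
\begin{equation}
V\triangleq\sum_jV_jP_j\otimes|j\rangle^J
\label{eq:isometry}
\end{equation}
is an isometric extension of $\cN$ with environment $WJ$. A block-diagonal
input state $\rho=\bigoplus_jP_J(j)\rho_j$ yields
\begin{equation}
V\rho V^\dagger=\sum_jP_J(j)\,V_j\rho_jV_j^\dagger\otimes\proj{j}^J.
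\label{eq:state}
\end{equation}
Single-letter entropies refer to this state. With $A'$ purifying $\rho_j$
when $J=j$, we have
\begin{align}
H(A|J)&\triangleq\textstyle\sum_jP_J(j)H(\rho_j)=H(BW|J),
\label{eq:HA}\\
I(A';W|J)&=H(A|J)+H(W|J)-H(B|J)=H(W|BJ)+H(W|J).
\label{eq:IW}
\end{align}

\subsection{Commitment protocols}

The following definitions restate those of \cite{chou}, with $\bot$ denoting
rejection.

\begin{definition}
In an $(n,k,K)$ noninteractive protocol, the parties start with a pure state
of Schmidt rank at most $K$, and Alice has a string $S\in\{0,1\}^k$. To commit,
she prepares $A^nR_A$, keeps $R_A$, and sends $A^n$ through $n$ uses of the
channel. Bob sends nothing. He converts the outputs and his share $B_0$ of the
initial state into a private classical register $C_{\mathrm{com}}$ and a
quantum register $B_{\mathrm{aux}}$. To reveal, Alice produces a classical
message $D_{\mathrm{com}}$ from $S$ and $R_A$. Bob computes
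$\widehat S\in\{0,1\}^k\cup\{\bot\}$ from
$(C_{\mathrm{com}},D_{\mathrm{com}})$.

The protocol has errors $(\alpha,\beta,\gamma)\in[0,1]^3$ if the following
hold.
\begin{enumerate}
\item \emph{Correctness.} With honest parties,
$\Prb[\widehat S=s|S=s]\geq1-\alpha$ for all $s$.
\item \emph{Hiding.} For each strategy of Bob, there is a state $\tau$ such
that his state $\theta_s$ after an honest commitment to $s$ satisfies
$\|\theta_s-\tau\|_1\leq\beta$ for all $s$.
\item \emph{Binding.} For each commit strategy of Alice against an honest Bob,
there is a measurement of $B_{\mathrm{aux}}$ and the $n$ channel environments,
selected by $C_{\mathrm{com}}$, whose outcome $\widetilde S\in\{0,1\}^k$
satisfies $\Prb[\widehat S\notin\{\widetilde S,\bot\}]\leq\gamma$ for all
reveal strategies. We call this measurement the extractor.
\end{enumerate}
\end{definition}

\begin{definition}
The capacity $\Ccom(E;\cN)$ is the supremum of $\liminf_nk_n/n$ over sequences
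of $(n,k_n,K_n)$ protocols with vanishing errors and
$\limsup_nn^{-1}\log K_n\leq E$. We write $\Ccom^{\mathrm{EA}}(\cN)$ when $K_n$
is unconstrained, and $\Ccom(\cN)$ when $K_n=1$.
\end{definition}

\begin{lemma}
\label{lem:equivalence}
Equivalent channels admit protocols with the same parameters
$(n,k,K,\alpha,\beta,\gamma)$.
\end{lemma}
\begin{proof}
Let $\cN=\cN'\circ\Gamma$ and $\cN'=\cN\circ\Lambda$. Given a protocol over
$\cN$, let the honest Alice apply $\Gamma$ before each use of $\cN'$.
Correctness and hiding are unchanged. A dishonest commit strategy over $\cN'$,
followed by $\Lambda^{\otimes n}$, is a commit strategy over $\cN$, and so has
an extractor. If $V$ is an isometric extension of $\cN$, then
$\rho\mapsto V\Lambda(\rho)V^\dagger$ has marginal $\cN'$ on $B$. By uniqueness
of Stinespring dilations, this map is an isometric extension of $\cN'$ followed
by a channel on the environment. Applying that channel to each environment,
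and then the extractor, reproduces the distribution of
$(\widehat S,\widetilde S)$ for every reveal strategy.
\end{proof}

\section{Main Results}
\label{sec:main}

By Lemmas \ref{lem:existence} and \ref{lem:equivalence}, the following theorem
gives $\Ccom(E;\cdot)$ and $\Ccom^{\mathrm{EA}}(\cdot)$ for every channel.

\begin{theorem}
\label{thm:main}
Let $\cN$ be a nonredundant labeled channel. For a block-diagonal state
$\rho$, define
\begin{equation*}
r_E(\rho)\triangleq H(J|B)+\min\{H(A|J)+E,\ I(A';W|J)\},
\qquad
C^\star(E)\triangleq\max_\rho r_E(\rho).
\end{equation*}
Then, for every $E\geq0$,
\begin{equation*}
\Ccom(E;\cN)=C^\star(E),
\qquad
\Ccom^{\mathrm{EA}}(\cN)=\max_\rho\{H(J|B)+I(A';W|J)\}.
\end{equation*}
Moreover, $\Ccom(\cN)=C^\star(0)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\cN$ is injective on block-diagonal operators;
\item every $\cH_j$ is one-dimensional;
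\item $\cN$ has positive quantum capacity;
\item $\cN$ is equivalent to a channel with a qubit input.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:achievability} for the lower bounds and Section
\ref{sec:converse} for the upper bounds.
\end{proof}

\begin{remark}
\label{rem:concave}
The state \eqref{eq:state} is linear in $\rho$. By \eqref{eq:HA},
\eqref{eq:IW}, and the concavity of conditional entropy, $r_E$ is continuous
and concave in $\rho$. Also, $C^\star$ is nondecreasing and $1$-Lipschitz.
\end{remark}

We begin with channels for which no label is needed.

\begin{corollary}
\label{cor:injective}
Let $\cN$ be injective, with complementary channel $\cN^c$. For every
$E\geq0$,
\begin{equation*}
\Ccom(E;\cN)=\max_\rho\Big\{H(\rho)
+\min\{E,\ H(\cN^c(\rho))-H(\cN(\rho))\}\Big\},
\end{equation*}
and $\Ccom(\cN)=\Ccom(0;\cN)$. Furthermore, $\Ccom^{\mathrm{EA}}(\cN)$ is the
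entanglement-assisted classical capacity of $\cN^c$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $J$ constant. By \cite{bsst}, the
entanglement-assisted classical capacity of $\cN^c$ is $\max_\rho I(A';W)$.
\end{proof}

This covers nonunital noise, of which the standard example is amplitude
damping.

\begin{corollary}
\label{cor:damping}
For $0\leq\nu<1$, let $\mathcal A_\nu$ have Kraus operators
$\proj0+\sqrt{1-\nu}\proj1$ and $\sqrt\nu|0\rangle\!\langle1|$. Then,
\begin{equation*}
\Ccom(E;\mathcal A_\nu)=\max_{0\leq t\leq1}
\Big\{h_2(t)+\min\{E,\ h_2(\nu t)-h_2((1-\nu)t)\}\Big\}.
\end{equation*}
The capacity does not depend on $E$ when $\nu\leq1/2$, and
$\Ccom(\mathcal A_\nu)=1$ when $1/2\leq\nu<1$.
\end{corollary}
\begin{proof}
The channel is injective and covariant under the phase flip. By Remark
\ref{rem:concave}, we may thus take $\rho=\operatorname{diag}(1-t,t)$ in
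Corollary \ref{cor:injective}. The difference $h_2(\nu t)-h_2((1-\nu)t)$ is
nonpositive for $\nu\leq1/2$ and nonnegative for $\nu\geq1/2$.
\end{proof}

We now turn to the channels of \cite{chou}. Let $d$ be a power of a prime $p$,
and let $\mathsf W_z$, $z\in\mathbb F_d^2$, be the Heisenberg--Weyl operators.
Define the phases $\langle u,z\rangle$ by
$\mathsf W_z^\dagger\mathsf W_u\mathsf W_z=\langle u,z\rangle\mathsf W_u$.
For $(F,Z)\sim q$, set
\begin{equation*}
\cN_q(\rho)\triangleq\sum_{f,z}q(f,z)\proj f\otimes
\mathsf W_z\rho\mathsf W_z^\dagger,
\qquad
\widehat q_f(u)\triangleq\sum_zq(f,z)\langle u,z\rangle.
\end{equation*}
Let $\mathcal S_q$ be the set of $u$ with $\widehat q_f(u)\neq0$ for some $f$.
For an additive subgroup $G\subseteq\mathbb F_d^2$, let
$G^\perp\triangleq\{z:\langle u,z\rangle=1,\ \forall u\in G\}$.

\begin{corollary}
\label{cor:weyl}
Let $q$ be arbitrary,
$G\triangleq\operatorname{span}_{\mathbb F_p}\mathcal S_q$, and
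$G_0\triangleq G\cap G^\perp$. For every $E\geq0$,
\begin{equation*}
\Ccom(E;\cN_q)=\min\left\{H(Z+G^\perp|F),\
H(Z+G_0^\perp|F)+\frac12\log\frac{|G|}{|G_0|}+E\right\},
\end{equation*}
where $Z+G^\perp$ and $Z+G_0^\perp$ are random cosets.
\end{corollary}
\begin{proof}
Choose a symplectic $\mathbb F_p$-basis of $\mathbb F_d^2$ adapted to
$G_0\subseteq G$. This identifies $\mathbb C^d$ with
$\mathbb C^{|G_0|}\otimes\mathbb C^{d_1}\otimes\mathbb C^{d_2}$, where
$d_1^2=|G|/|G_0|$. Up to phases, $G_0$ indexes the phase operators on the first
factor. Adjoining all Heisenberg--Weyl operators on the second factor gives
$G$, and adjoining those on the third gives $G^\perp$.

By Fourier inversion, $q(f,\cdot)$ is invariant under translation by $G^\perp$.
Hence, $\cN_q$ measures the first factor, obtaining $J$, and replaces the third
by $I/d_2$. It then shifts $J$ by some $Z_0$ and applies an operator indexed by
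some $Z_1$ to the second factor. Here, $Z_0$ is in bijection with
$Z+G_0^\perp$, and $(Z_0,Z_1)$ with $Z+G^\perp$. Deleting the third input
factor gives an equivalent labeled channel $\cN$.

Suppose that $\cN\circ\Theta=\cN$. Since
$\cN_q^\dagger(\proj f\otimes\mathsf W_u)=\widehat q_f(u)\mathsf W_u$, the map
$\Theta^\dagger$ fixes the unitaries $\mathsf W_u$, $u\in\mathcal S_q$. They
therefore lie in its multiplicative domain \cite[Th.~3.18]{paulsen}, and
$\Theta^\dagger$ fixes their products. These span all block-diagonal operators,
so $\Delta\circ\Theta=\Delta$ and $\cN$ is nonredundant.

By covariance and Remark \ref{rem:concave}, the maximally mixed input is
optimal. For this input, $H(J|B)=H(Z_0|F)$, $H(A|J)=\log d_1$,
$H(B|J)=H(FZ_0)+\log(d_1d_2)$, and $H(W|J)=H(A'B|J)=H(FZ_0Z_1)+\log d_2$.
Thus, $I(A';W|J)=H(Z_1|FZ_0)$, and Theorem \ref{thm:main} gives the claim.
\end{proof}

\begin{remark}
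The hypothesis $\mathcal S_q=\mathbb F_d^2$ of \cite[Th.~1]{chou} says exactly
that $\cN_q$ is injective. Corollary \ref{cor:weyl} gives the same formula
$\min\{H(Z|F),\log d+E\}$ whenever $G=\mathbb F_d^2$, a case in which
\cite{chou} needs entanglement rate $\log d$. It also covers every remaining
$q$. For example, an unflagged qubit Pauli channel has capacity
$\min\{H(q),1+E\}$ if at least two of its three nontrivial Fourier coefficients
are nonzero. The capacity is $h_2((1-\lambda)/2)$ if $\lambda$ is the only
nonzero one, and zero if all three vanish.
\end{remark}

\section{Achievability of Theorem \ref{thm:main}}
\label{sec:achievability}

The protocol uses $N$ blocks of $\ell$ channel uses. Section \ref{subsec:code}
gives the code applied across blocks, and Section \ref{subsec:induced} the
states sent within a block. Section \ref{subsec:witness} perturbs these states
so that Bob can test them. Section \ref{subsec:security} proves security, and
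Section \ref{subsec:rates} accounts for the rates.

\subsection{Commitment codes}
\label{subsec:code}

As in \cite{wni,hw}, we need a code with linear minimum distance whose bins
look alike to Bob.

\begin{lemma}
\label{lem:code}
Let $\{\sigma_x\}_{x\in\cX}$ be states of a system $Q$, with $X$ uniform on the
finite set $\cX$. Let $0<\eta\leq1/24$,
$\vartheta(\eta)\triangleq h_2(12\eta)+12\eta\log|\cX|$, and
$0<r<H(X|Q)-\vartheta(\eta)$. For all large $N$, there are a state $\tau_N$ and
a code $\mathcal C\subseteq\cX^N$, partitioned into nonempty bins
$\mathcal C_s$, $s\in\{0,1\}^{\lceil Nr\rceil}$, such that distinct codewords
are at distance greater than $12\eta N$ and
\begin{equation}
\max_s\Big\|\frac1{|\mathcal C_s|}\sum_{x^N\in\mathcal C_s}
\bigotimes_{i=1}^N\sigma_{x_i}-\tau_N\Big\|_1\xrightarrow{N\to\infty}0.
\label{eq:bins}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:code}.
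\end{proof}

\subsection{Induced classical--quantum channel}
\label{subsec:induced}

For $\bj\in\mathcal J^\ell$, let $\cH_\bj\triangleq\bigotimes_i\cH_{j_i}$.
Bob's entangled register for one block is $R$, and
$\cM\triangleq\cN^{\otimes\ell}\otimes\mathrm{id}^R$. The next proof combines
encoding on a type subspace, as in \cite{bsst}, with the random-subspace
calculation used in decoupling \cite{hhwy}.

\begin{lemma}
\label{lem:block}
Fix $E\geq0$ and $\epsilon>0$. There exist positive integers $\ell$, $D$, and
$\kappa\leq\min\{D,2^{\ell E}\}$, a finite set $\cX$, and unitaries
$U_x:\mathbb C^D\to\cH_{\bj(x)}$, $x\in\cX$, with the following properties.
With $\cH_R=\mathbb C^D$, the vectors
\begin{equation*}
|\Phi_x\rangle\triangleq\frac1{\sqrt\kappa}\sum_{m=0}^{\kappa-1}
U_x|m\rangle\otimes|m\rangle^R
\end{equation*}
are orthonormal. For uniform $X$, the cq channel $x\mapsto\cM(\Phi_x)$
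satisfies $H(X|B^\ell R)\geq\ell(C^\star(E)-\epsilon)$.
\end{lemma}

\begin{proof}
Set $\delta\triangleq\epsilon/3$ and $d\triangleq\dim\cH_A$. By continuity,
there is a state $\rho=\sum_{j,a}\mu(j,a)\proj{j,a}$ with rational $\mu$ and
$r_E(\rho)\geq C^\star(E)-\delta$, where $\{|j,a\rangle\}_a$ is an orthonormal
basis of $\cH_j$. We let $\ell$ grow through values for which $\ell\mu$ is
integral.

\emph{Construction.}
Let $\mathcal J_\ell$ be the set of label sequences of type $P_J$. For
$\bj\in\mathcal J_\ell$, let $\mathcal Q_\bj\subseteq\cH_\bj$ be spanned by the
product basis vectors of joint type $\mu$. The dimensions
$t\triangleq\dim\mathcal Q_\bj$ and $D\triangleq\dim\cH_\bj$ do not depend on
$\bj$, and
\begin{equation}
\log|\mathcal J_\ell|=\ell H(J)-o(\ell),
\qquad
t\geq(\ell+1)^{-d}2^{\ell H(A|J)}.
\label{eq:types}
\end{equation}
Set $\kappa\triangleq\min\{t,\lfloor2^{\ell E}\rfloor\}$. Fix
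$\bj^0\in\mathcal J_\ell$, and identify $\cH_{\bj^0}$ with $\mathbb C^D$ so that
$|0\rangle,\ldots,|t-1\rangle$ span
$\mathcal Q\triangleq\mathcal Q_{\bj^0}$. Let $U$ be a Haar-random unitary on
$\mathcal Q$, and let
$\cX\triangleq\mathcal J_\ell\times\mathbb Z_t\times\mathbb Z_\kappa$. For
$x=(\bj,u,v)$, the unitary $U_x$ first maps
\begin{equation*}
|m\rangle\mapsto\mathrm e^{2\pi\mathrm ivm/\kappa}\,U|m+u\bmod t\rangle,
\qquad 0\leq m<t,
\end{equation*}
and fixes $|m\rangle$ for $m\geq t$. It then applies a fixed permutation of the
tensor factors that takes $\bj^0$ to $\bj$. For each $\bj$, the resulting
$t\kappa$ vectors $|\Phi_x\rangle$ form an orthonormal basis of
$\mathcal Q_\bj\otimes\mathbb C^\kappa$. Different $\bj$ give orthogonal
subspaces. The average input on $A^\ell$ is therefore uniform on the type class
of $\mu$, and each of its single-site marginals is $\rho$. By subadditivity,
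\begin{equation}
H(B^\ell R)\leq\ell H(B)+\log\kappa.
\label{eq:average}
\end{equation}

\emph{Output entropy of one symbol.}
We show that, uniformly in $x$,
\begin{equation}
\E_UH(\cM(\Phi_x))\geq m_\ell-o(\ell),
\qquad
m_\ell\triangleq\min\{\ell H(W|J),\ \ell H(B|J)+\log\kappa\}-\ell\delta.
\label{eq:entropy}
\end{equation}
Permutations preserve entropy, so we may take $\bj(x)=\bj^0$. Let
$V_0\triangleq\bigotimes_iV_{j_i^0}$ and
$\rho_0\triangleq\bigotimes_i\rho_{j_i^0}$. The vector $V_0|\Phi_x\rangle$ is
a pure state of $B^\ell W^\ell R$. Thus, $H(\cM(\Phi_x))$ is the entropy of
$W^\ell$ in $V_0\xi V_0^\dagger$, where $\xi\triangleq\Tr_R\Phi_x$ is maximally
mixed on a Haar-random $\kappa$-dimensional subspace of $\mathcal Q$. Its mean
$\pi$ is maximally mixed on $\mathcal Q$. Since $\rho_0$ has eigenvalue
$2^{-\ell H(A|J)}$ on $\mathcal Q$, \eqref{eq:types} gives
$\pi\preceq(\ell+1)^d\rho_0$.

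Let $\Pi_B$ be the spectral projector of the $B^\ell$ marginal of
$V_0\rho_0V_0^\dagger$ for eigenvalues at most $2^{-\ell(H(B|J)-\delta)}$.
Define $\Pi_W$ in the same way, with $H(W|J)$. These marginals are product
states, so by Hoeffding's inequality each has exponentially small weight
outside its projector. Let $\widetilde V$ be the restriction of
$(\Pi_B\otimes\Pi_W)V_0$ to $\mathcal Q$, and set
$\widetilde\xi\triangleq\widetilde V\xi\widetilde V^\dagger$ and
$\widetilde\pi\triangleq\widetilde V\pi\widetilde V^\dagger$. The bound on
$\pi$ shows that $1-\E\Tr\widetilde\xi=1-\Tr\widetilde\pi$ is exponentially
small, and that
\begin{equation}
\widetilde\pi_B\preceq(\ell+1)^d2^{-\ell(H(B|J)-\delta)}I,
\qquad
\widetilde\pi_W\preceq(\ell+1)^d2^{-\ell(H(W|J)-\delta)}I.
\label{eq:flat}
\end{equation}

Let $\mathsf S$ denote the swap of two copies of a system. Unitary invariance
gives $\E[\xi\otimes\xi]=c_1I+c_2\mathsf S$. For $t\geq2$, the conditions
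$\Tr\xi=1$ and $\Tr\xi^2=1/\kappa$ yield
\begin{equation*}
c_1=\frac{t-1/\kappa}{t(t^2-1)}\leq\frac2{t^2},
\qquad
c_2=\frac{t/\kappa-1}{t(t^2-1)}\leq\frac2{\kappa t^2}.
\end{equation*}
For $t=1$, take $c_1=1$ and $c_2=0$. Then,
\begin{align}
\E\Tr\widetilde\xi_W^{\,2}
&\overset{(a)}{=}c_1t^2\Tr\widetilde\pi_W^2+c_2t^2\Tr\widetilde\pi_B^2
\notag\\
&\leq2\Tr\widetilde\pi_W^2+\frac2\kappa\Tr\widetilde\pi_B^2
\label{eq:purity}\\
&\overset{(b)}{\leq}4(\ell+1)^d2^{-m_\ell},\notag
\end{align}
where $(a)$ uses
$\Tr\widetilde\xi_W^{\,2}=\Tr[\widetilde\xi^{\otimes2}\mathsf S_W]$ and
$\widetilde V^{\otimes2}\mathsf S
=\mathsf S_B\mathsf S_W\widetilde V^{\otimes2}$, and $(b)$ uses
\eqref{eq:flat} and $\Tr\widetilde\pi\leq1$.

By Markov's inequality, with probability $1-o(1)$ we have both
$\Tr\widetilde\xi\geq1-1/\ell$ and
$\Tr\widetilde\xi_W^{\,2}\leq4\ell(\ell+1)^d2^{-m_\ell}$. On this event, the
state $\widetilde\xi_W/\Tr\widetilde\xi$ has entropy at least
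$m_\ell-O(\log\ell)$, because $H(\sigma)\geq-\log\Tr\sigma^2$. By the gentle
measurement lemma, it is within $2/\sqrt\ell$ in trace norm of the $W^\ell$
marginal of $V_0\xi V_0^\dagger$. By Fannes' inequality, the two entropies
differ by $o(\ell)$. Since entropy is nonnegative and $m_\ell=O(\ell)$, this
proves \eqref{eq:entropy}.

\emph{Equivocation.}
Fix $U$ for which the average of $H(\cM(\Phi_x))$ over $x$ is at least
$m_\ell-o(\ell)$. Then,
\begin{align*}
H(X|B^\ell R)
&=\log(|\mathcal J_\ell|t\kappa)-H(B^\ell R)+H(B^\ell R|X)\\
&\overset{(a)}{\geq}\ell\big[H(J)+H(A|J)-H(B)\big]+m_\ell-o(\ell)\\
&\overset{(b)}{\geq}\ell\big[H(J)+H(A|J)-H(B)
+\min\{H(W|J),H(B|J)+E\}-\delta\big]-o(\ell)\\
&\overset{(c)}{=}\ell(r_E(\rho)-\delta)-o(\ell),
\end{align*}
where $(a)$ follows from \eqref{eq:types} and \eqref{eq:average}, $(b)$ from
$\log\kappa\geq\ell\min\{H(A|J),E\}-o(\ell)$ and
$H(W|J)=H(A'B|J)\leq H(A|J)+H(B|J)$, and $(c)$ from \eqref{eq:IW} and
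$H(J|B)=H(J)+H(B|J)-H(B)$. It remains to take $\ell$ large.
\end{proof}

\subsection{Testing the inputs through the channel}
\label{subsec:witness}

For $0<\eta\leq1/24$, define
\begin{equation}
|\Psi\rangle\triangleq\sum_{m=0}^{D-1}
\sqrt{\frac{1-\eta}\kappa\mathds1\{m<\kappa\}+\frac\eta D}\;
|m\rangle|m\rangle^R,
\qquad
|\Psi_x\rangle\triangleq(U_x\otimes I^R)|\Psi\rangle.
\label{eq:perturbed}
\end{equation}
Each $\Psi_x$ has Schmidt rank $D$, and $\Tr[\Phi_x\Psi_x]\geq1-\eta$. As
$\eta\to0$, we have $\Psi_x\to\Phi_x$ and $H(R)_\Psi\to\log\kappa$. The next
lemma is where nonredundancy enters.

\begin{lemma}
\label{lem:unique}
If a state $\omega$ of $A^\ell R$ satisfies $\cM(\omega)=\cM(\Psi_x)$, then
$\omega=\Psi_x$.
\end{lemma}
\begin{proof}
Write $\bj=\bj(x)$ and factor $R=R_1\cdots R_\ell$ with
$\dim R_i=\dim\cH_{j_i}$. Since $\Psi_x$ has full Schmidt rank on
$\cH_\bj\otimes\cH_R$, an invertible operator $T$ on $R$ maps $|\Psi_x\rangle$
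to $\bigotimes_i|\phi_i\rangle$, where $\phi_i$ is maximally entangled between
$\cH_{j_i}$ and $R_i$. The positive operator
$\omega'\triangleq T\omega T^\dagger$ satisfies
$\cM(\omega')=\cM(\bigotimes_i\phi_i)$, and in particular has unit trace. Its
marginal $\omega_i'$ on $A_iR_i$ satisfies
\begin{equation*}
(\cN\otimes\mathrm{id})(\omega_i')=(\cN\otimes\mathrm{id})(\phi_i).
\end{equation*}
Hence, $\omega_i'$ is maximally mixed on $R_i$, and is the Choi state of a
channel $\Theta_i$ from $\cH_{j_i}$ to $A$ with
$\cN\circ\Theta_i=\cN_{j_i}$. The channel
\begin{equation*}
\Theta(\rho)\triangleq\Theta_i(P_{j_i}\rho P_{j_i})
+\sum_{j\neq j_i}P_j\rho P_j
\end{equation*}
then satisfies $\cN\circ\Theta=\cN$. By nonredundancy,
$\Delta(\Theta_i(\rho))=\rho$ for every state $\rho$ on $\cH_{j_i}$. This forces
$\Theta_i(\rho)$ to be supported on $\cH_{j_i}$, so $\Theta_i(\rho)=\rho$ and
$\omega_i'=\phi_i$. A state whose marginals are pure is their product.
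Therefore, $\omega'=\bigotimes_i\phi_i$, and $\omega=\Psi_x$.
\end{proof}

We convert this uniqueness into a fidelity witness, in the sense of state
certification \cite{kr}, that is measurable at the channel output.

\begin{lemma}
\label{lem:witness}
For every $x$, there is a Hermitian operator $O_x$ on $B^\ell R$ with
\begin{equation*}
\cM^\dagger(O_x)\succeq I-\Phi_x,
\qquad
\Tr[O_x\cM(\Psi_x)]=2\eta.
\end{equation*}
\end{lemma}
\begin{proof}
For $a>0$, let
\begin{equation*}
g(a)\triangleq\max_\omega
\big\{\Tr[(I-\Phi_x)\omega]-a\|\cM(\omega-\Psi_x)\|_1\big\},
\end{equation*}
where $\omega$ ranges over states of $A^\ell R$. Since $g(a)\geq0$, a maximizer
$\omega_a$ satisfies $\|\cM(\omega_a-\Psi_x)\|_1\leq1/a$. Compactness and Lemma
\ref{lem:unique} give $\omega_a\to\Psi_x$ as $a\to\infty$. We may thus fix $a$
with $g(a)\leq2\eta$. For Hermitian $Y$, the quantity $a\|Y\|_1$ is the maximum
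of $\Tr[O'Y]$ over Hermitian $O'$ with $\|O'\|_\infty\leq a$. By the minimax
theorem, one such $O'$ satisfies
\begin{equation*}
\Tr[(I-\Phi_x)\omega]-\Tr[O'\cM(\omega-\Psi_x)]\leq2\eta
\end{equation*}
for all states $\omega$. Take
$O_x\triangleq O'+(2\eta-\Tr[O'\cM(\Psi_x)])I$.
\end{proof}

Bob must measure before he learns $x$. We therefore fix a finite POVM
$\{\Omega_y\}$ on $B^\ell R$ whose elements span the Hermitian operators, and
write
\begin{equation*}
O_x=\sum_yw(x,y)\Omega_y,
\qquad
b\triangleq\max\{1,\max_{x,y}|w(x,y)|\},
\end{equation*}
with real coefficients $w(x,y)$. The constant $b$ does not depend on $N$.

\subsection{Security against quantum adversaries}
\label{subsec:security}

Take the code of Lemma \ref{lem:code} for $\sigma_x=\cM(\Psi_x)$, and let the
parties share $\Psi^{\otimes N}$.

\emph{Commit phase.} To commit to $s$, Alice draws $x^N$ uniformly from
$\mathcal C_s$. She applies $U_{x_i}$ to her half of the $i$th copy of $\Psi$
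and sends it through the $i$th block. Bob privately puts each index $i$ in a set
$\cT$, independently with probability $\eta$. For $i\in\cT$, he measures
$\{\Omega_y\}$ on the $i$th copy of $B^\ell R$ and obtains $Y_i$. He sets
$C_{\mathrm{com}}=(\cT,(Y_i)_{i\in\cT})$ and leaves the other blocks in
$B_{\mathrm{aux}}$.

\emph{Reveal phase.} Alice announces $x^N$. Bob outputs $s$ if
\begin{equation}
x^N\in\mathcal C_s,
\qquad
|\cT|\leq2\eta N,
\qquad
\sum_{i\in\cT}w(x_i,Y_i)\leq3\eta^2N,
\label{eq:accept}
\end{equation}
and outputs $\bot$ if \eqref{eq:accept} holds for no $s$.

\begin{lemma}
\label{lem:security}
The three errors of this protocol vanish as $N\to\infty$. The binding error is
at most $\exp(-N\eta^4/(4b^2))$, whatever state the parties initially share.
\end{lemma}
\begin{proof}
For honest parties and any codeword $x^N$, the variables
$\mathds1\{i\in\cT\}w(x_i,Y_i)$ are independent and bounded by $b$. By Lemma
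\ref{lem:witness}, they have mean $2\eta^2$. Hoeffding's inequality, applied to
their sum and to $|\cT|$, gives correctness. Any strategy of Bob is a channel
applied to $(B^\ell R)^N$, so hiding follows from \eqref{eq:bins} and
monotonicity of the trace norm.

For binding, we first define the extractor. For $i\notin\cT$, it has the whole
system $B^\ell W^\ell J^\ell R$ of block $i$. It measures the mutually
orthogonal projectors $V^{\otimes\ell}\Phi_xV^{\dagger\otimes\ell}$,
$x\in\cX$, and calls the outcome $\widetilde X_i$. It sets
$\widetilde X_i=\bot$ on the orthogonal complement, and also for $i\in\cT$. At
most one codeword lies within distance $6\eta N$ of $\widetilde X^N$. If there
is one, $\widetilde S$ is the index of its bin. Otherwise, $\widetilde S$ is the
all-zero string.

Fix any commit and reveal strategies. The reveal measurement acts only on
$R_A$, so it commutes with the channel, Bob's measurements, and the extractor.
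We may thus perform it first and condition on its outcome $x^N$. Only
$x^N\in\mathcal C$ can be accepted. Let $\omega$ be the conditional state of
$(A^\ell R)^N$, which may be entangled across blocks. The choice of $\cT$ is
independent of this state. Consequently, Bob and the extractor together apply
to $\omega$ the $N$-fold product of the POVM with elements
\begin{equation*}
\{\eta\cM^\dagger(\Omega_y)\}_y,
\qquad
\{(1-\eta)\Phi_x\}_{x\in\cX},
\qquad
(1-\eta)\big(I-\textstyle\sum_x\Phi_x\big).
\end{equation*}
Define
\begin{equation*}
\zeta_i\triangleq\eta\,\mathds1\{i\notin\cT,\ \widetilde X_i\neq x_i\}
-(1-\eta)\mathds1\{i\in\cT\}w(x_i,Y_i),
\end{equation*}
so that $|\zeta_i|\leq b$, and let $\lambda\triangleq\eta^2/(2b^2)$. Let $L_i$
be the sum of the POVM elements of block $i$, each weighted by the
corresponding value of $\mathrm e^{\lambda\zeta_i}$. Then,
\begin{align*}
0\preceq L_i
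&\overset{(a)}{\preceq}(1+\lambda^2b^2)I
+\lambda\eta(1-\eta)\big(I-\Phi_{x_i}-\cM^\dagger(O_{x_i})\big)\\
&\overset{(b)}{\preceq}(1+\lambda^2b^2)I,
\end{align*}
where $(a)$ uses $\mathrm e^u\leq1+u+u^2$ for $|u|\leq1$, and $(b)$ is Lemma
\ref{lem:witness}. By Markov's inequality,
\begin{align*}
\Prb\Big[\sum_i\zeta_i\geq\eta^2N\,\Big|\,x^N\Big]
&\leq\mathrm e^{-\lambda\eta^2N}\Tr\Big[\omega\bigotimes_iL_i\Big]\\
&\leq\mathrm e^{N(\lambda^2b^2-\lambda\eta^2)}
=\mathrm e^{-N\eta^4/(4b^2)}.
\end{align*}
Suppose that $\sum_i\zeta_i<\eta^2N$ and that Bob accepts. By
\eqref{eq:accept},
\begin{equation*}
\eta\,|\{i\notin\cT:\widetilde X_i\neq x_i\}|<\eta^2N+3\eta^2N,
\end{equation*}
and hence $d_{\mathrm H}(\widetilde X^N,x^N)<4\eta N+|\cT|\leq6\eta N$. The
extractor then finds the codeword $x^N$, so $\widetilde S=\widehat S$.
Averaging over $x^N$ completes the proof.
\end{proof}

\begin{remark}
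Verification is classical, as the model requires. Unlike in the protocol of
\cite{chou}, most outputs are left unmeasured in $B_{\mathrm{aux}}$. Bob never
uses them; they are accessed only by the extractor.
\end{remark}

\subsection{Achievable rates}
\label{subsec:rates}

We may assume that $C^\star(E)>0$. Fix $0<\epsilon<C^\star(E)/2$ and apply
Lemma \ref{lem:block}. With $\ell$ and $\cX$ now fixed, choose $\eta$ so small
that the states \eqref{eq:perturbed} satisfy
\begin{equation*}
H(X|B^\ell R)-\vartheta(\eta)>\ell(C^\star(E)-2\epsilon),
\qquad
H(R)_\Psi\leq\ell(E+\epsilon).
\end{equation*}
For $n$ channel uses, take $N=\lfloor n/\ell\rfloor$ and ignore the remaining
uses. Lemmas \ref{lem:code} and \ref{lem:security} give commitment rate
$C^\star(E)-2\epsilon$ with vanishing errors.

The state $\Psi^{\otimes N}$ has Schmidt rank $D^N$, which may be too large.
We replace it by its normalized projection onto the $\epsilon$-typical subspace
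of $R^N$. The new state has Schmidt rank at most
$2^{N(H(R)_\Psi+\epsilon)}\leq2^{n(E+2\epsilon)}$, and its trace distance to
$\Psi^{\otimes N}$ vanishes. The correctness and hiding errors therefore change
by $o(1)$, and the binding bound of Lemma \ref{lem:security} is unaffected.
Letting $\epsilon$ decrease to zero sufficiently slowly with $n$ gives
$\Ccom(E;\cN)\geq C^\star(E)$, including at $E=0$. Since
$I(A';W|J)\leq2H(A|J)$, the choice $E=\log\dim\cH_A$ gives the lower bound on
$\Ccom^{\mathrm{EA}}(\cN)$.

It remains to achieve $C^\star(0)$ with $K_n=1$ in the four listed cases. Note
that $E=0$ gives $\kappa=1$.

In case (i), drop $R$ and use $\Psi_x\triangleq\Phi_x$. If
$\cN^{\otimes\ell}(\omega)=\cN^{\otimes\ell}(\Phi_x)$, then
$\Delta^{\otimes\ell}(\omega)=\Phi_x$, because tensor products of injective
linear maps are injective. Thus, $\omega$ is supported on $\cH_{\bj(x)}$ and
equals $\Phi_x$. This replaces Lemma \ref{lem:unique}, and the rest of the proof
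is unchanged.

In case (ii), $D=1$, so $\Psi$ is a product state.

In case (iii), Alice prepares the projected state herself and transmits Bob's
share over additional channel uses. Fix a rate $Q_0>0$ below the quantum
capacity. Codes with vanishing diamond-norm error \cite{kw} accomplish this with
$2\epsilon n/Q_0+o(n)$ uses. Bob decodes and then proceeds as before.
Correctness changes by $o(1)$. Hiding persists because the additional outputs
are obtained from $R^N$ by a fixed channel. Binding persists because Lemma
\ref{lem:security} allows any state of $(A^\ell R)^NR_A$. The loss in rate
vanishes with $\epsilon$.

Case (iv) is treated in Appendix \ref{app:qubit}.

\section{Converse of Theorem \ref{thm:main}}
\label{sec:converse}

We first bound what the environment can add to Bob's information.

\begin{lemma}
\label{lem:information}
Consider a state of $SA^nB_0$ in which $S$ is classical and $B_0$ has support
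dimension at most $K$. Apply $\Delta$ and then the isometry
\eqref{eq:isometry} to each input. The resulting state satisfies
\begin{equation*}
I(S;J^nW^n|B^nB_0)\leq nC^\star(n^{-1}\log K).
\end{equation*}
\end{lemma}
\begin{proof}
Because of $\Delta$, the register $J^n$ is classical. Hence,
\begin{equation}
I(S;J^n|B^nB_0)\leq H(J^n|B^nB_0)\leq H(J^n|B^n).
\label{eq:label}
\end{equation}
We bound the other term of the chain rule in two ways. First,
\begin{align}
I(S;W^n|B^nB_0J^n)
&=H(W^n|B^nB_0J^n)-H(W^n|SB^nB_0J^n)\notag\\
&\overset{(a)}{\leq}H(W^n|B^nJ^n)+H(W^n|J^n),
\label{eq:first}
\end{align}
where $(a)$ uses strong subadditivity and, for each value of $J^n$, the
Araki--Lieb inequality. Second,
\begin{align}
I(S;W^n|B^nB_0J^n)
&\leq I(S;B^nW^nB_0|J^n)\notag\\
&\overset{(b)}{\leq}H(B^nW^nB_0|J^n)\notag\\
&\leq H(B^nW^n|J^n)+\log K,
\label{eq:second}
\end{align}
where $(b)$ holds since $S$ is classical.

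By strong subadditivity, each of the four conditional entropies on the right of
\eqref{eq:label}--\eqref{eq:second} is at most the sum of its single-use
counterparts. The state of $J_iB_iW_i$ is $V\rho^{(i)}V^\dagger$, where
$\rho^{(i)}$ is the $i$th input marginal after $\Delta$. By concavity, each sum
is at most $n$ times the value at the same state
$\bar\rho\triangleq n^{-1}\sum_i\rho^{(i)}$. By \eqref{eq:HA} and
\eqref{eq:IW}, the total is at most $nr_{n^{-1}\log K}(\bar\rho)$.
\end{proof}

Consider an $(n,k,K)$ protocol with errors $(\alpha,\beta,\gamma)$. Let Alice
draw $S$ uniformly and follow the protocol, except that she applies $\Delta$ to
each input before sending it. Since $\cN\circ\Delta=\cN$, the joint state of the
two parties is the same as in an honest execution. Correctness and hiding
therefore apply to this run. Binding provides an extractor for it, and with the
honest reveal strategy,
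\begin{equation*}
\Prb[\widetilde S\neq S]
\leq\Prb[\widehat S\neq S]+\Prb[\widehat S\notin\{\widetilde S,\bot\}]
\leq\alpha+\gamma.
\end{equation*}
Bob's honest operation followed by the extractor is a measurement of
$B^nB_0J^nW^n$. We conclude as in \cite[Sec.~VI]{chou}:
\begin{align*}
k&=I(S;B^nB_0)+I(S;J^nW^n|B^nB_0)+H(S|B^nB_0J^nW^n)\\
&\overset{(a)}{\leq}\beta k+2+I(S;J^nW^n|B^nB_0)+H(S|B^nB_0J^nW^n)\\
&\overset{(b)}{\leq}(\alpha+\beta+\gamma)k+3+nC^\star(n^{-1}\log K).
\end{align*}
For $(a)$, hiding against a receiver who stores everything places the state of
$SB^nB_0$ within $\beta$ in trace norm of a product state with uniform $S$. The
continuity bound \cite[Lem.~2]{winter} then gives
$H(S|B^nB_0)\geq k-\beta k-2$. Step $(b)$ uses Lemma \ref{lem:information},
data processing, and Fano's inequality. Since $C^\star$ is continuous and
nondecreasing, all upper bounds in Theorem \ref{thm:main} follow.

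\begin{remark}
The capacity is unchanged if Alice may also send a classical message $M$ of any
length in the commit phase. Indeed, add $M$ to Bob's view. Then,
\eqref{eq:label} and \eqref{eq:first} hold as before, and in \eqref{eq:second}
one conditions on $M$ until the last step.
\end{remark}

\section{Interactive Protocols}
\label{sec:interactive}

Let $C_{\mathrm{com,int}}(E;\cN)$ be the capacity when classical messages may
be exchanged in both directions during the commit phase. It is shown in
\cite[Th.~2]{chou} that $C_{\mathrm{com,int}}(E;\cN)\leq\log d+E$ for every
channel of input dimension $d$. Our protocol meets this bound beyond the
Heisenberg--Weyl class.

\begin{corollary}
If $\cN$ is injective and $0\leq E\leq H(\cN^c(I/d))-H(\cN(I/d))$, then
\begin{equation*}
C_{\mathrm{com,int}}(E;\cN)=\Ccom(E;\cN)=\log d+E.
\end{equation*}
In particular, $C_{\mathrm{com,int}}(E;\mathcal A_\nu)=1+E$ for
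$1/2\leq\nu<1$ and $0\leq E\leq h_2(\nu/2)-h_2((1-\nu)/2)$.
\end{corollary}
\begin{proof}
Take $\rho=I/d$ in Corollary \ref{cor:injective}, and compare with
\cite[Th.~2]{chou}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Noninteractive commitment has a single-letter capacity for every
finite-dimensional quantum channel and every entanglement rate. The formula
contains the equivocation of \cite{wni,hw} and the tradeoff of \cite{chou} as
special cases.

Two questions are not settled here. First, entanglement rate zero permits
$o(n)$ ebits. We have removed them in the four cases of Theorem \ref{thm:main},
but we do not know whether $\Ccom(\cN)=\Ccom(0;\cN)$ for every channel. Second,
we obtain the interactive capacity only where the dimension bound is met. Our
codes are also existential, and the constant $b$ in the binding exponent may be
very large.

\appendices

\section{Proof of Lemma \ref{lem:existence}}
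\label{app:existence}

This is a finite-dimensional version of the minimal-projection argument of
\cite{hamana}. We use the Choi--Effros theorem \cite[Th.~3.1]{ce}: the range of
a unital completely positive idempotent map on a matrix algebra is unitally
completely order isomorphic to a direct sum of matrix algebras.

Any channel is a labeled channel with one label. Among the labeled channels
equivalent to the given one, choose $\cN$ whose algebra $\mathfrak A$ of
block-diagonal operators has the least dimension. Suppose that
$\cN\circ\Theta=\cN$, and let
$\Theta_1\triangleq\Delta\circ\Theta\circ\Delta$. The Ces\`aro limit
$\Theta_\infty\triangleq\lim_mm^{-1}\sum_{i=1}^m\Theta_1^i$ is an idempotent
channel. Its range lies in $\mathfrak A$, and it satisfies
$\Theta_1\circ\Theta_\infty=\Theta_\infty$ and $\cN\circ\Theta_\infty=\cN$.

Let $\varphi$ be a unital complete order isomorphism from a block-diagonal
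algebra $\mathfrak A'$ onto the range of $\Theta_\infty^\dagger$, and let
$\Delta'$ be the pinching onto $\mathfrak A'$. Define channels by
$\Lambda^\dagger\triangleq\varphi\circ\Delta'$ and
$\Gamma^\dagger\triangleq\varphi^{-1}\circ\Theta_\infty^\dagger$. Then,
$\Gamma\circ\Lambda=\Theta_\infty$ and $\Gamma\circ\Delta'=\Gamma$. Hence,
$\cN\circ\Gamma$ is a labeled channel with algebra $\mathfrak A'$, and it is
equivalent to $\cN$ because $(\cN\circ\Gamma)\circ\Lambda=\cN$. By minimality,
$\operatorname{rank}\Theta_\infty=\dim\mathfrak A'\geq\dim\mathfrak A$. The
range of $\Theta_\infty$ is therefore all of $\mathfrak A$. Since $\Theta_1$
fixes this range, $\Theta_1=\Theta_1\circ\Delta=\Delta$.

\section{Proof of Lemma \ref{lem:code}}
\label{app:code}

We obtain hiding by hashing, as in \cite{crepeau,imai}. We use three facts about
the smooth min-entropy of cq states \cite{renner,tomamichel}, for fixed
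$0<\epsilon<1$:
\begin{itemize}
\item For i.i.d.\ states, $N^{-1}H_{\min}^\epsilon(X^N|Q^N)\to H(X|Q)$.
\item Conditioning on a classical variable with $g$ values lowers
$H_{\min}^\epsilon$ by at most $\log g$.
\item For every $m$, some function $f$ with values in $\{0,1\}^m$ satisfies
\begin{equation*}
\|\rho^{f(X)Q}-2^{-m}I\otimes\rho^Q\|_1
\leq4\epsilon+2^{(m-H_{\min}^\epsilon(X|Q))/2}.
\end{equation*}
\end{itemize}

A Hamming ball of radius $12\eta N$ in $\cX^N$ has at most
$2^{N\vartheta(\eta)}$ points. We can thus color $\cX^N$ greedily, with at most
that many colors, so that distinct words of the same color are at distance
greater than $12\eta N$. Let $X^N$ be uniform, let $C$ be its color, and set
$m\triangleq\lceil Nr\rceil+1$. Since $r<H(X|Q)-\vartheta(\eta)$ and $\epsilon$
is arbitrary, the three facts give functions $f_N:\cX^N\to\{0,1\}^m$ such that
\begin{equation*}
\epsilon_N\triangleq\sum_cP_C(c)\sum_s
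\big\|P(s|c)\rho_{s,c}-2^{-m}\rho_c\big\|_1\to0.
\end{equation*}
Here, $P(s|c)\triangleq\Prb[f_N(X^N)=s|C=c]$, and $\rho_{s,c}$ and $\rho_c$ are
the states of $Q^N$ under the corresponding conditioning.

Fix a color $c$ for which the inner sum is at most $\epsilon_N$. By Markov's
inequality, at least $2^{m-1}$ values of $s$ satisfy
$\|2^mP(s|c)\rho_{s,c}-\rho_c\|_1\leq2\epsilon_N$. For these values, taking the
trace gives $|2^mP(s|c)-1|\leq2\epsilon_N$. Hence, for large $N$, we have
$P(s|c)>0$ and $\|\rho_{s,c}-\rho_c\|_1\leq4\epsilon_N$. Keep $2^{m-1}$ such
values, let $\mathcal C_s$ be the set of words of color $c$ with hash value $s$,
and set $\tau_N\triangleq\rho_c$. Relabeling the bins completes the proof.

\section{Proof of Case (iv) of Theorem \ref{thm:main}}
\label{app:qubit}

By Lemma \ref{lem:equivalence}, we may work with a channel $\cN'$ that has a
qubit input. Let $\mathfrak S$ be the range of $\cN'^\dagger$. If
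$\dim\mathfrak S=4$, then $\cN'$ is injective and case (i) applies. If
$\dim\mathfrak S\leq2$, then $\mathfrak S$ consists of diagonal operators in some
basis. The channel is then cq, and case (ii) applies after redundant symbols
are removed.

Otherwise, after a unitary on the input, $\mathfrak S$ is spanned by $I$ and the
Pauli operators $\mathsf X$ and $\mathsf Z$. Evaluate entropies at $\rho=I/2$,
with a single label. If $H(B)>H(W)$, then the coherent information is positive,
so the quantum capacity is positive \cite{wilde} and case (iii) applies. Assume
therefore that $H(W)\geq H(B)$. We show that rate one is achievable with
$K_n=1$. This suffices, since $\Ccom(0;\cN')\leq1$ by \cite[Th.~2]{chou}.

Choose the edge indicators $g_{ii'}=g_{i'i}$ of a graph on $\ell$ vertices
uniformly at random. For $x\in\cX\triangleq\{0,1\}^\ell$, consider the graph
states
\begin{equation*}
|\Phi_x\rangle\triangleq2^{-\ell/2}\sum_{v\in\{0,1\}^\ell}
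(-1)^{x\cdot v+\sum_{i<i'}g_{ii'}v_iv_{i'}}|v\rangle.
\end{equation*}
They are orthonormal, and $\Phi_x$ is the only state in which
$\mathsf X_i\prod_{i'\neq i}\mathsf Z_{i'}^{g_{ii'}}$ has expectation
$(-1)^{x_i}$ for every $i$. These operators lie in
$\mathfrak S^{\otimes\ell}$, so their expectations are determined by the
channel output. Hence, the conclusion of Lemma \ref{lem:unique} holds with
$\Psi_x=\Phi_x$ and no register $R$.

It remains to bound the equivocation. Polynomials of degree at most two over
$\mathbb F_2$ can take arbitrary values at any four distinct points. The
constant term cancels in a product of four signs. Averaged over $g$ and $x$,
such a product therefore vanishes unless its four arguments are equal in pairs.
Thus,
\begin{equation*}
\E[\Phi_x\otimes\Phi_x]=4^{-\ell}\Big(I+\mathsf S
+\sum_{u,v}|uu\rangle\!\langle vv|-2\sum_u\proj{uu}\Big).
\end{equation*}
Define $\widetilde V$, $\widetilde\xi$, and $\widetilde\pi$ as in the proof of
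Lemma \ref{lem:block}, now with $\mathcal Q=(\mathbb C^2)^{\otimes\ell}$,
$\pi=\rho^{\otimes\ell}$, and $\xi=\Phi_x$. The first two terms above contribute
$\Tr\widetilde\pi_W^2+\Tr\widetilde\pi_B^2$ to $\E\Tr\widetilde\xi_W^{\,2}$, and
the last contributes a nonpositive amount. With
$T_{uv}\triangleq\Tr_B[\widetilde V|u\rangle\!\langle v|\widetilde V^\dagger]$,
the third contributes
\begin{equation*}
4^{-\ell}\sum_{u,v}\Tr T_{uv}^2
\leq4^{-\ell}\sum_{u,v}\Tr[T_{uv}T_{uv}^\dagger]
=\Tr\widetilde\pi_B^2.
\end{equation*}
Hence, \eqref{eq:purity} holds with $\kappa=1$, and also $\E\Phi_x=\pi$. The
argument following \eqref{eq:purity} then gives a graph for which
$H(B^\ell|X)\geq\ell(H(B)-\delta)-o(\ell)$. Since $H(B^\ell)=\ell H(B)$, we
obtain $H(X|B^\ell)\geq\ell(1-\delta)-o(\ell)$. Lemmas \ref{lem:code},
\ref{lem:witness}, and \ref{lem:security} now give every rate below one.

\end{document}
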